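\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremcite}{Theorem}
\renewcommand{\thetheoremcite}{\Alph{theoremcite}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\II}{\mathcal I}
\newcommand{\Tr}{\mathfrak S_1}
\newcommand{\Rinf}{\mathcal R^\infty}
\newcommand{\preci}{\overset{i}{\prec}}
\newcommand{\precd}{\overset{d}{\prec}}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Almost expansive and almost contractive operators]
{On almost expansive and almost contractive operators
quasisimilar to a unilateral shift}
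\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be an operator quasisimilar to the unilateral shift $S_N$,
$1\le N\le\infty$, and let the positive or the negative part of $T^*T-I$ be
of trace class. It is proved that the space is spanned by $\max(N,2)$
invariant subspaces on which $T$ is similar to $S_1$, and by two invariant
subspaces on which $T$ is similar to $S_N$, with similarity constants
arbitrarily close to $1$. If $N<\infty$, then $T^*T-I$ is of trace class and
$\dim(\MM\ominus T\MM)\le N$ for every invariant subspace $\MM$. This extends
theorems of Gamal', who assumed that $T^*T\ge I$ and $N<\infty$. The trace
class cannot be enlarged: for any nonsummable decreasing bound on the
singular values of $T^*T-I$, there is an operator $T$ quasisimilar to $S_1$
which obeys this bound, has no restriction similar to $S_1$, and has an
invariant subspace $\MM$ with $\dim(\MM\ominus T\MM)=\infty$.
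\end{abstract}

\maketitle

\section{Introduction}

Hilbert spaces in this paper are complex and separable, and transformations
between them are linear and bounded. We write $\mathcal L(\HH)$ for the
algebra of operators on $\HH$, $\Tr$ for the trace class, and $\Lat T$ for
the lattice of closed invariant subspaces of $T\in\mathcal L(\HH)$. We put
$\Rinf(T)=\bigcap_nT^n\HH$.

Given operators $A$ and $B$, let $\II(A,B)$ consist of the transformations
$X$ with $XA=BX$. We write $A\cong B$, $A\approx B$, $A\preci B$ or
$A\precd B$ if $\II(A,B)$ has an element which is unitary, is invertible, is
injective or has dense range, respectively. If it contains a
\emph{quasiaffinity} (an injective transformation with dense range), we write
$A\prec B$. \emph{Quasisimilarity} $A\sim B$ means that $A\prec B\prec A$.

Let $S_N$ be the unilateral shift of multiplicity $N$, $1\le N\le\infty$, and
let $S=S_1$. A subspace $\MM\in\Lat T$ is of \emph{shift type} if
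$T|_\MM\approx S$. We are interested in the equality
\begin{equation}\label{span}
\HH=\bigvee\{\MM\in\Lat T:\ T|_\MM\approx S\}.
\end{equation}

Decompose the defect of $T$ into its positive and negative parts:
\[
\Delta_T=T^*T-I=\Delta_T^+-\Delta_T^- .
\]
Thus $T$ is a contraction if $\Delta_T^+=0$, and $T$ is \emph{expansive} if
$\Delta_T^-=0$. We call $T$ \emph{almost contractive} if $\Delta_T^+\in\Tr$,
and \emph{almost expansive} if $\Delta_T^-\in\Tr$. These classes contain all
trace class perturbations of contractions and of expansive operators,
respectively.

K\'erchy \cite{ker07} proved \eqref{span} for absolutely continuous
contractions whose unitary asymptote contains a bilateral shift; see also
\cite[Sec.~IX.3]{nfbk}. Gamal' \cite{g20,g18} extended this to polynomially
bounded operators and counted the subspaces needed. In \cite{g08} she showed
that $\Delta_T\in\Tr$ for every contraction $T\prec S_N$, $N<\infty$. The
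closest earlier work is her paper \cite{g23}, which treats expansive
operators $T\sim S_N$ with $N<\infty$. By Theorems 4.10 and 4.12--4.14 of
that paper, such a $T$ satisfies $\Delta_T\in\Tr$, the space is spanned by
$\max(N,2)$ shift-type subspaces with similarity constants close to $1$, and
$\dim(\MM\ominus T\MM)\le N$ for all $\MM\in\Lat T$. The proofs there rely on
the contractive left inverse of $T$. Expansive operators with
$\Rinf(T)=\{0\}$ have also been studied as shifts on de Branges--Rovnyak
spaces \cite{am,cgl}. Recently Guo, Jiang, Wang and Zhu \cite{gjwz} proved
that every trace class perturbation of a subnormal operator, in particular of
an isometry, has a nontrivial invariant subspace.

Our purpose is to remove the sign condition on $\Delta_T$ from the results of
\cite{g23}. The main result, Theorem \ref{main}, is the following.
\emph{Let $T\sim S_N$, $1\le N\le\infty$, and let one of $\Delta_T^+$,
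$\Delta_T^-$ be of trace class. Then $\HH$ is spanned by $\max(N,2)$
shift-type subspaces, and also by two invariant subspaces on which $T$ is
similar to $S_N$, with similarity constants arbitrarily close to $1$. If
$N<\infty$, then $\Delta_T\in\Tr$ and $\dim(\MM\ominus T\MM)\le N$ for all
$\MM\in\Lat T$.}

The hypothesis is optimal. If $\Tr$ is replaced in it by any larger ideal,
then all these conclusions fail for one and the same operator $T\sim S$
(Theorem \ref{sharp}).

As in \cite{g23}, the separate conclusions are also obtained from one-sided
intertwining relations (Theorems \ref{trace}--\ref{index}). Two steps need no
intertwining hypothesis at all: every injective $T$ with $\Delta_T\in\Tr$ and
$\dim\ker T^*=N\ge1$ satisfies $T\precd S_N$ and has a restriction similar to
$S_N$ (Theorems \ref{toshift} and \ref{embed}). For expansive operators with
$\Rinf(T)=\{0\}$ we obtain converses to the theorems of \cite{g23}. In
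particular, \eqref{span} holds for such an operator only if it is
quasisimilar to a shift (Theorem \ref{converse}).

Sec.~2 contains facts about determinants, which replace the contractive left
inverse. In Sec.~3 they are used to intertwine $T$ with an expansive operator
and with a contraction. The main results are proved in Sec.~4. In Sec.~5 we
return to expansive operators, and the counterexample is constructed in
Sec.~6.

We use the following notation. The orthogonal projection onto $\MM$ is
$P_\MM$. The unit disc and the unit circle are $\mathbb D$ and $\mathbb T$,
$m$ is normalized Lebesgue measure on $\mathbb T$, $\chi(z)=z$, and
$\mathbf 1(z)=1$. The shift $S_N$ is multiplication by $\chi$ on the
orthogonal sum $H^2_N$ of $N$ copies of $H^2$, and $\{e_j\}$ is the standard
basis of the constants in $H^2_N$. The space $L^2_N$ is defined similarly. A
transformation $Z$ is \emph{$\delta$-isometric} if
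$\bigl|\|Zh\|-\|h\|\bigr|\le\delta\|h\|$ for all $h$. Finally,
$\Lat_{N,\varepsilon}T$ is the set of $\MM\in\Lat T$ for which there is an
invertible $Y\in\II(S_N,T|_\MM)$ with $\|Y\|\|Y^{-1}\|\le1+\varepsilon$.

\section{General observations}

Two standard implications will be used repeatedly:
\begin{equation}\label{standard}
A\precd B\ \Longrightarrow\ \dim\ker B^*\le\dim\ker A^*,
\qquad
S_M\preci S_N\ \Longrightarrow\ M\le N.
\end{equation}
The first follows by taking adjoints. The second holds because an
$N\times(N+1)$ matrix over the integral domain $H^\infty$ has a nonzero
kernel. Also, for an injective $T$ the polar decomposition gives
\begin{equation}\label{polar}
TT^*|_{(\ker T^*)^\perp}\cong T^*T .
\end{equation}

\begin{lemma}\label{simple}
Each of the conditions $\Delta_T^+\in\Tr$, $\Delta_T^-\in\Tr$ is inherited by
restrictions of $T$ to invariant subspaces. An injective almost expansive
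operator is bounded below.
\end{lemma}

\begin{proof}
Let $T_1=T|_\MM$. Then $\Delta_{T_1}=P_\MM\Delta_T|_\MM$. If $P$ is the
projection onto the closed range of $\Delta_{T_1}^\pm$, then
$\Delta_{T_1}^\pm=\pm P\Delta_TP\le P\Delta_T^\pm P$ on $\MM$. This proves
the first claim. In the second, $T^*T=(I+\Delta_T^+)-\Delta_T^-$ is an
injective compact perturbation of an invertible operator, so it is
invertible.
\end{proof}

Let $\mathcal P$ be the class of positive invertible operators $A$ with
$A-I\in\Tr$. For $A\in\mathcal P$ the Fredholm determinant $\det A$ is the
product of the eigenvalues of $A$, and $0<\det A<\infty$; see
\cite[Ch.~3]{simon} for the properties of determinants. Looking at the
eigenvalues, we get
\begin{equation}\label{det1}
\|A\|\le1+\tr(A-I)\le\det A\ \text{ if }A\ge I,
\qquad A\ge(\det A)I\ \text{ if }A\le I .
\end{equation}
If $A\in\mathcal P$ and $0\le K\in\Tr$, then
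$\det(A+K)=\det A\,\det(I+A^{-1/2}KA^{-1/2})$. Hence
\begin{equation}\label{det2}
\det A\le\det(A+K)\le\exp(\|A^{-1}\|\tr K)\det A .
\end{equation}
The next lemma is a form of Jacobi's identity for complementary minors.

\begin{lemma}\label{jacobi}
Suppose that $T$ is injective, $\Delta_T\in\Tr$, $E=\ker T^*$, and
$A\in\mathcal P$. Then $T^*AT\in\mathcal P$ and
\[
\det(T^*AT)=\det(T^*T)\,\det A\,\det(P_EA^{-1}|_E).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{simple}, $T=V|T|$, where $|T|\in\mathcal P$ and $V$ is an
isometry onto $E^\perp$. Write $A=[A_{jk}]$ with respect to
$E^\perp\oplus E$. Since $V^*AV\cong A_{11}$, we have $T^*AT\in\mathcal P$
and $\det(T^*AT)=\det(T^*T)\det A_{11}$. Block elimination gives
\[
\det A=\det A_{11}\,\det(A_{22}-A_{21}A_{11}^{-1}A_{12}),
\]
and the operator in the last parentheses is the inverse of $P_EA^{-1}|_E$.
\end{proof}

\begin{lemma}\label{sections}
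Let $A\ge0$, let $\{\mathcal F_n\}$ be an increasing sequence of
finite-dimensional subspaces with dense union, and let
$A_n=P_{\mathcal F_n}A|_{\mathcal F_n}$. Denote by $K^\pm$ the positive and
negative parts of $A-I$. Then $A-I\in\Tr$ in each of the following cases:
\begin{enumerate}[\upshape(i)]
\item $K^+\in\Tr$ and $\inf_n\det A_n>0$;
\item $K^-\in\Tr$, $A$ is invertible, and $\liminf_n\det A_n<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_n^\pm$ be the compressions of $K^\pm$ to $\mathcal F_n$. Their traces
increase to $\tr K^\pm$. Case (i) follows from
\[
\log\det A_n\le\tr(A_n-I)\le\tr K^+-\tr K_n^- .
\]
In case (ii), $I+K_n^+=A_n+K_n^-$ and $\|A_n^{-1}\|\le\|A^{-1}\|$. By
\eqref{det1} and \eqref{det2},
\[
1+\tr K_n^+\le\exp(\|A^{-1}\|\tr K^-)\det A_n .\qedhere
\]
\end{proof}

The determinants in Lemma \ref{sections} will be computed through Gram
determinants. Denote by $G(u)$ the Gram determinant of a finite family $u$ of
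vectors. It is at most the product of their squared norms, and it does not
increase when an orthogonal projection is applied to $u$. If $u$ is a basis
of $\mathcal F$, $v$ is another finite family, and $B$ is an operator, then
\begin{equation}\label{gram}
G(u,v)=G(u)\,G(P_{\mathcal F^\perp}v),
\qquad
\det(P_{\mathcal F}B^*B|_{\mathcal F})=G(Bu)/G(u).
\end{equation}

The last lemma of this section is known; see \cite{shimorin} and
\cite[Lemma 2.7]{g23}.

\begin{lemma}\label{model}
Let $T$ be expansive, let $E=\ker T^*$, and let $N=\dim E\ge1$. Identify
$H^2_N$ with $H^2(E)$. Then there is $X\in\II(T,S_N)$ with dense range such
that $(Xx)(0)=P_Ex$ for all $x$.
\end{lemma}

\begin{proof}
Put $L=(T^*T)^{-1}T^*$. Then $LT=I$ and $TL=I-P_E$, so
$\|x\|^2\ge\|P_Ex\|^2+\|Lx\|^2$. Therefore $Xx=\sum_{n\ge0}\chi^nP_EL^nx$
defines a contraction with $XT=S_NX$. Since $XT^ne=\chi^ne$ for $e\in E$, its
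range is dense.
\end{proof}

\section{Intertwining with expansive operators and with contractions}

We first pass to a weaker seminorm in which $T$ is expansive. It is produced
by a Riccati recursion of the kind used in linear-quadratic control. For
contractions, results of the following type are due to Uchiyama
\cite{uchiyama} and Takahashi \cite{takahashi}.

\begin{theorem}\label{toshift}
Suppose that $T\in\mathcal L(\HH)$ is injective, $\Delta_T\in\Tr$, and
$1\le N=\dim\ker T^*\le\infty$. Then there is $X\in\II(T,S_N)$ with dense
range and with $\ker X=\Rinf(T)$.
\end{theorem}

\begin{proof}
Put $E=\ker T^*$, so that $T\HH=E^\perp$. Let $K$ be the positive part of
$TT^*-I$. By \eqref{polar}, $K\in\Tr$. Define operators in $\mathcal P$ by
\[
B_0=I,\qquad C_n=(B_n^{-1}+K)^{-1},\qquad B_{n+1}=T^*C_nT .
\]
Since $TT^*\le I+K$, the operator $(I+K)^{-1/2}T$ is a contraction, that is,
$B_1\le B_0$. The recursion preserves order, so both sequences decrease. In
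particular $B_n^{-1}\ge I$, and hence
\begin{equation}\label{bc}
C_n\le B_n\le(1+\|K\|)C_n,\qquad \det B_n\le e^{\tr K}\det C_n ,
\end{equation}
the last inequality by \eqref{det2}. Lemma \ref{jacobi} now gives
\[
\det(T^*T)\det C_n\det(P_EC_n^{-1}|_E)=\det B_{n+1}\le\det B_n
\le e^{\tr K}\det C_n .
\]
As $P_EC_n^{-1}|_E\ge I$, it follows from \eqref{det1} that
$\|P_EC_n^{-1}|_E\|\le\gamma$, where $\gamma=e^{\tr K}/\det(T^*T)$. For
$x\in\HH$ and $e\in E$ we get
\[
|(x,e)|^2\le(C_nx,x)(C_n^{-1}e,e)\le\gamma\|e\|^2(C_nx,x),
\]
which means that $P_E\le\gamma C_n$. By \eqref{bc},
$C_{n+1}\le T^*C_nT\le(1+\|K\|)C_{n+1}$. So the strong limit $C$ of $C_n$
satisfies
\begin{equation}\label{cc}
\gamma^{-1}P_E\le C\le I,\qquad C\le T^*CT\le(1+\|K\|)C .
\end{equation}

Put $Q=C^{1/2}$. By \eqref{cc}, the formula $T_1Qx=QTx$ defines a bounded
expansive operator $T_1$ on $\clos Q\HH$. Let $E_1=\ker T_1^*$. Then
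$\|P_{E_1}Qx\|=\inf_y\|Q(x-Ty)\|$, and \eqref{cc} yields
\[
\gamma^{-1/2}\|P_Ex\|\le\|P_{E_1}Qx\|\le\|P_Ex\|\qquad(x\in\HH).
\]
The range of $P_{E_1}Q$ is dense in $E_1$. Hence $P_{E_1}Q$ maps $E$
isomorphically onto $E_1$, and $\dim E_1=N$.

Take $X_1$ from Lemma \ref{model} for $T_1$ and put $X=X_1Q$. Then
$X\in\II(T,S_N)$ has dense range, and $(Xx)(0)=0$ exactly when $x\in T\HH$.
If $Xx=0$, then $x=Ty$ for some $y$, and $S_NXy=0$ gives $Xy=0$. By
induction, $\ker X\subset\Rinf(T)$. Conversely,
$X\Rinf(T)\subset\Rinf(S_N)=\{0\}$.
\end{proof}

Next we pass to a stronger norm in which $T$ is a contraction. For an
arbitrary $T\in\mathcal L(\HH)$ put
\[
q(x)=\sum_{n=0}^\infty(|\Delta_T|T^nx,T^nx),\qquad
\KK=\{x\in\HH:\ q(x)<\infty\},
\]
and let $\|x\|_\KK^2=\|x\|^2+2q(x)$. The elements of $\KK$ are a one-sided
discrete analogue of Naboko's smooth vectors \cite{naboko}. The norm of $\KK$
is the graph norm of the closed map
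$x\mapsto\{(2|\Delta_T|)^{1/2}T^nx\}_n\in\ell^2(\HH)$, so $\KK$ is a
separable Hilbert space. Clearly, $x\in\KK$ if and only if $Tx\in\KK$. We
denote by $R$ the operator $x\mapsto Tx$ on $\KK$ and call it the
\emph{contraction associated with $T$}. The inclusion $J\colon\KK\to\HH$
belongs to $\II(R,T)$.

\begin{lemma}\label{assoc}
We have $I-R^*R=J^*(2|\Delta_T|-\Delta_T)J\ge0$, and
\begin{equation}\label{compare}
2\lim_n\|R^nx\|_\KK^2-\|x\|_\KK^2\le\|Jx\|^2\le\|x\|_\KK^2\qquad(x\in\KK).
\end{equation}
\end{lemma}

\begin{proof}
By the definition of the norm,
\[
\|x\|_\KK^2-\|Rx\|_\KK^2=((2|\Delta_T|-\Delta_T)x,x)\ge(|\Delta_T|x,x).
\]
This proves the first claim. Summing along the orbit of $x$, we obtain
$q(x)\le\|x\|_\KK^2-\lim_n\|R^nx\|_\KK^2$. It remains to recall that
$\|Jx\|^2=\|x\|_\KK^2-2q(x)$.
\end{proof}

In general $\KK$ may be zero. The next two lemmas supply vectors in it.

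\begin{lemma}\label{smooth1}
Let $T$ be almost expansive or almost contractive, and let $Y\in\II(S,T)$.
Then $Y\mathbf 1\in\KK$.
\end{lemma}

\begin{proof}
Put $\alpha_n^\pm=\sum_{k<n}(\Delta_T^\pm Y\chi^k,Y\chi^k)$. Then
$\alpha_n^\pm\le\tr(Y^*\Delta_T^\pm Y)$, so one of the two sequences is
bounded. Their difference $\|Y\chi^n\|^2-\|Y\mathbf 1\|^2$ is bounded too.
Hence $q(Y\mathbf 1)=\lim_n(\alpha_n^++\alpha_n^-)<\infty$.
\end{proof}

\begin{lemma}\label{smooth2}
Suppose that $T$ is injective, $\Delta_T\in\Tr$, and $E=\ker T^*\ne\{0\}$.
Then $P_EJ\KK=E$ and $\dim\ker R^*=\dim E$.
\end{lemma}

\begin{proof}
Put
\[
A_n=I+\sum_{k=0}^{n-1}T^{*k}|\Delta_T|T^k,\qquad D_n=P_EA_n^{-1}|_E .
\]
These operators belong to $\mathcal P$, and
\[
I\le A_n\le A_{n+1}=T^*A_nT+2\Delta_T^-,\qquad T^*A_nT\ge T^*T .
\]
Let $\gamma=\det(T^*T)\exp(2\|(T^*T)^{-1}\|\tr\Delta_T^-)$. By \eqref{det2}
and Lemma \ref{jacobi},
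\[
\det A_n\le\det A_{n+1}\le\gamma\det A_n\det D_n .
\]
Thus $\det D_n\ge1/\gamma$. Since $D_n\le I$, \eqref{det1} gives
$D_n\ge\gamma^{-1}I$.

Given $e\in E$, put $x_n=A_n^{-1}D_n^{-1}e$. Then $P_Ex_n=e$, and for
$k\le n$
\[
\|x_n\|^2\le(A_kx_n,x_n)\le(A_nx_n,x_n)=(D_n^{-1}e,e)\le\gamma\|e\|^2 .
\]
Let $x$ be the weak limit of a subsequence of $\{x_n\}$. Then $P_Ex=e$ and
$(A_kx,x)\le\gamma\|e\|^2$ for every $k$, so $x\in\KK$.

Therefore $P_EJ$ maps $\KK$ onto $E$. Its kernel is $\KK\cap T\HH=R\KK$,
which gives the equality of dimensions.
\end{proof}

\section{Operators with one part of the defect in the trace class}

\subsection{Preliminaries}

Lemma \ref{kerchy} below is a version of K\'erchy's theorem \cite{ker07}. We
include a short proof of the form we need, based on the following classical
result.

\begin{theoremcite}[Douglas and Rudin \cite{dr}]\label{dr}
If $u\in L^\infty$, $|u|=1$ a.e., and $\delta>0$, then there are inner
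functions $\theta$ and $\beta$ with
$\|u-\theta\overline\beta\|_\infty\le\delta$.
\end{theoremcite}

\begin{lemma}\label{vectordr}
Let $\mathcal E$ be a Hilbert space, let $f\in L^\infty(\mathcal E)$ with
$\|f\|_\infty\le1$, and let $\delta>0$. Then there are a scalar inner
function $\theta$ and $F\in H^\infty(\mathcal E)$ with
$\|\theta f-F\|_\infty\le3\delta$.
\end{lemma}

\begin{proof}
Choose a measurable partition $\{\sigma_k\}_{k\ge1}$ of $\mathbb T$ and
vectors $v_k$ in the unit ball of $\mathcal E$ such that $\|f-v_k\|\le\delta$
a.e.\ on $\sigma_k$. Let $g_k$ be an outer function whose modulus is $1$ on
$\sigma_k$ and $2^{-k}\delta$ elsewhere. The series $g=\sum_kg_kv_k$
converges a.e., with partial sums bounded by $1+\delta$, so
$g\in H^\infty(\mathcal E)$. Put $u=g_k$ on $\sigma_k$. Then $|u|=1$ and
$\|uf-g\|_\infty\le2\delta$. Take $\theta$, $\beta$ from Theorem \ref{dr} and
put $F=\beta g$.
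\end{proof}

\begin{lemma}\label{kerchy}
Let $R$ be any contraction with $R\precd S_N$, $1\le N\le\infty$. Then
$\II(S_N,R)$ contains a $\delta$-isometric transformation for every
$\delta>0$.
\end{lemma}

\begin{proof}
Let $V\in\mathcal L(\mathcal G_+)$ be the minimal isometric dilation of $R$,
and let $P$ be the projection of $\mathcal G_+$ onto the space of $R$. Then
$PV=RP$ \cite[Sec.~I.4]{nfbk}. Put $\mathcal N=\ker P\subset\mathcal G_+$. By
the Wold decomposition, we may assume that
$\mathcal G_+=H^2(\mathcal E)\oplus\mathcal G_0$, where $V$ is multiplication
by $\chi$ on the first summand and is unitary on the second. Let $U$ be the
unitary extension of $V$ to $\mathcal G=L^2(\mathcal E)\oplus\mathcal G_0$.

Let $X\in\II(R,S_N)$ have dense range. The formula
\[
\widetilde XU^{-n}v=\overline\chi^{\,n}XPv\qquad(v\in\mathcal G_+,\ n\ge0)
\]
defines a bounded transformation $\widetilde X\colon\mathcal G\to L^2_N$. It
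has dense range, vanishes on $\mathcal N$, and intertwines $U$ with
multiplication by $\chi$. The polar decomposition of $\widetilde X^*$
therefore gives an isometry $W\colon L^2_N\to\mathcal G$ with
$W(\chi h)=UWh$ and $WL^2_N\perp\mathcal N$.

For $h\in L^2$, the $L^2(\mathcal E)$-component of $W(he_j)$ equals $hf_j$
for some fixed $f_j\in L^\infty(\mathcal E)$ with $\|f_j\|_\infty\le1$. By
Lemma \ref{vectordr}, there are inner functions $\theta_j$ and
$F_j\in H^\infty(\mathcal E)$ with
$\|\theta_jf_j-F_j\|_\infty\le2^{-j}\delta$. For $h=\sum_jh_je_j\in H^2_N$
put
\[
W_1h=W\sum_j\theta_jh_je_j,\qquad
W_2h=W_1h+\sum_jh_j(F_j-\theta_jf_j).
\]
Then $W_1$ is an isometry with range orthogonal to $\mathcal N$, and
$\|W_2-W_1\|\le\delta$. Moreover, $W_2$ maps into $\mathcal G_+$ and
$W_2S_N=VW_2$. Hence $PW_2\in\II(S_N,R)$. It is $\delta$-isometric, because
$\|PW_2h\|=\operatorname{dist}(W_2h,\mathcal N)$ and
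$\operatorname{dist}(W_1h,\mathcal N)=\|h\|$.
\end{proof}

\begin{lemma}\label{transfer}
Suppose that the contraction $R$ associated with an operator $T$ satisfies
$R\precd S_N$, $1\le N\le\infty$. Then $\II(S_N,T)$ contains a
$\delta$-isometric transformation for every $\delta>0$.
\end{lemma}

\begin{proof}
Let $0<\eta<1$, and let $Z\in\II(S_N,R)$ be $\eta$-isometric. Then
$\|R^nZh\|_\KK=\|Z\chi^nh\|_\KK\ge(1-\eta)\|h\|$ for all $n$. By
\eqref{compare},
\[
\bigl(2(1-\eta)^2-(1+\eta)^2\bigr)\|h\|^2\le\|JZh\|^2\le(1+\eta)^2\|h\|^2 .
\]
So $JZ$ is $\delta$-isometric if $\eta$ is small enough.
\end{proof}

The perturbations in the next proof follow \cite[Lemmas 2.1 and 3.5]{g18}.

\begin{lemma}\label{spanning}
Suppose that $T\in\mathcal L(\HH)$, $1\le N\le\infty$, $\varepsilon>0$, and
$Y\in\II(S_N,T)$ has dense range. Put $Y_jh=Y(he_j)$ for $h\in H^2$.
\begin{enumerate}[\upshape(i)]
\item If for every $\delta>0$ there is a $\delta$-isometric
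$Z\in\II(S_N,T)$, then $\HH$ is spanned by two subspaces from
$\Lat_{N,\varepsilon}T$.
\item If for every $\delta>0$ there is a $\delta$-isometric $Z\in\II(S,T)$
with $ZH^2\subset\clos Y_1H^2$, then $\HH$ is spanned by $\max(N,2)$
subspaces from $\Lat_{1,\varepsilon}T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\|Y\|\le1$. Choose $0<\delta<1/3$ such that
$(1+3\delta)/(1-3\delta)\le1+\varepsilon$. For (i), take the ranges of $Z$
and $Z+\delta Y$. This also proves (ii) for $N=1$. For $N\ge2$ put
\[
Z_1=Z+\delta(Y_1+Y_2),\qquad Z_j=Z+\delta Y_j\quad(j\ge2).
\]
All $Z_j$ are $3\delta$-isometric, so their ranges lie in
$\Lat_{1,\varepsilon}T$. The closed span of these ranges contains the range
of $Z_1-Z_2=\delta Y_1$. Hence it contains the range of $Z$, and then the
range of every $Y_j$.
\end{proof}

\subsection{Results}

\begin{theorem}\label{embed}
Suppose that $T$ is injective, $\Delta_T\in\Tr$, and
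$1\le N=\dim\ker T^*\le\infty$. Then $\II(S_N,T)$ contains a
$\delta$-isometric transformation for every $\delta>0$.
\end{theorem}

\begin{proof}
The associated contraction $R$ is injective. By Lemmas \ref{assoc} and
\ref{smooth2}, $\Delta_R\in\Tr$ and $\dim\ker R^*=N$. Theorem \ref{toshift}
gives $R\precd S_N$, and Lemma \ref{transfer} applies.
\end{proof}

The proofs of Theorems \ref{trace} and \ref{index} use finite sections, in
the spirit of Voiculescu's approach \cite{voiculescu} to the Berger--Shaw
theorem, with determinants in place of traces of commutators.

\begin{theorem}\label{trace}
Suppose that $T\in\mathcal L(\HH)$ is injective and almost expansive,
$E=\ker T^*$, and $\dim E=N\in\mathbb N$. Let $x_1,\dots,x_N$ be such that
\[
\HH=\bigvee_{j=1}^N\bigvee_{n\ge0}T^nx_j
\quad\text{and}\quad
\gamma:=\liminf_n\prod_{j=1}^N\|T^nx_j\|^2<\infty .
\]
Then $\Delta_T\in\Tr$ and $\det(T^*T)\le\gamma/G(P_Ex_1,\dots,P_Ex_N)$.

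Such vectors exist if $S_N\precd T$. In that case $T\sim S_N$ if and only if
$\Rinf(T)=\{0\}$.
\end{theorem}

\begin{proof}
The vectors $P_Ex_j$ span $E$, so $g:=G(P_Ex_1,\dots,P_Ex_N)>0$. The vectors
$T^kx_j$ are linearly independent: in a linear relation, cancel the lowest
power of $T$ and apply $P_E$. Let $\mathcal F_n$ and $G_n$ be the span and
the Gram determinant of $\{T^kx_j:0\le k<n,\ 1\le j\le N\}$. Let $G_n'$ be
the Gram determinant of the image of this family under $T$. Since
$T\mathcal F_n\perp E$, \eqref{gram} gives
\[
g\,G_n'\le G_{n+1}\le G_n\prod_j\|T^nx_j\|^2 .
\]
Therefore
\[
\det(P_{\mathcal F_n}T^*T|_{\mathcal F_n})=\frac{G_n'}{G_n}
\le\frac1g\prod_j\|T^nx_j\|^2 .
\]
By Lemmas \ref{simple} and \ref{sections}(ii), $\Delta_T\in\Tr$. Now
$P_{\mathcal F_n}\Delta_TP_{\mathcal F_n}\to\Delta_T$ in trace norm, so the
left side tends to $\det(T^*T)$.

If $Y\in\II(S_N,T)$ has dense range, take $x_j=Ye_j$. Let $X$ be given by
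Theorem \ref{toshift}. Then $XY$ is multiplication by an $N\times N$ matrix
$\Phi$ over $H^\infty$. As $XY$ has dense range, $\Phi(0)$ is invertible.
Hence $XY$ is injective, and $Y$ is a quasiaffinity. If $\Rinf(T)=\{0\}$,
then $X$ is a quasiaffinity too. Conversely, $T\prec S_N$ implies
$\Rinf(T)=\{0\}$.
\end{proof}

For expansive $T$ and finite $N$, the next theorem reduces to
\cite[Theorems 4.12 and 4.13]{g23}.

\begin{theorem}\label{onesided}
Suppose that $T\in\mathcal L(\HH)$ is injective and almost expansive,
$\ker T^*\ne\{0\}$, and $S_N\precd T$, where $1\le N\le\infty$. Then for
every $\varepsilon>0$ the space $\HH$ is spanned by $\max(N,2)$ subspaces
from $\Lat_{1,\varepsilon}T$.
\end{theorem}

\begin{proof}
Let $Y\in\II(S_N,T)$ have dense range. Since $T\HH$ is a proper closed
subspace, some $Ye_j$ lies outside it. We may assume that $j=1$. Let $T_1$ be
the restriction of $T$ to $\clos Y_1H^2$. It is injective and almost
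expansive, $S\precd T_1$, and $\dim\ker T_1^*=1$. By Theorem \ref{trace},
$\Delta_{T_1}\in\Tr$. Apply Theorem \ref{embed} to $T_1$, and then Lemma
\ref{spanning}(ii).
\end{proof}

\begin{theorem}\label{index}
Let $N\in\mathbb N$, and let $X\in\II(T,S_N)$ be a quasiaffinity. Then the
following are equivalent:
\begin{enumerate}[\upshape(a)]
\item $\Delta_T\in\Tr$;
\item $T$ is almost contractive;
\item $T$ is almost expansive, $\dim\ker T^*=N$, and $S_N\preci T$.
\end{enumerate}
If these conditions hold, $\MM\in\Lat T$, and $\mathcal N=\clos X\MM$, then
\begin{equation}\label{indexeq}
\dim(\MM\ominus T\MM)=\dim(\mathcal N\ominus S_N\mathcal N)\le N .
\end{equation}
\end{theorem}

\begin{proof}
Assume (a), and let $\MM\ne\{0\}$. Then $S_N|_{\mathcal N}\cong S_k$ for some
$1\le k\le N$, and $T|_\MM\prec S_k$. Put $d=\dim(\MM\ominus T\MM)$. By
\eqref{standard}, $d\ge k$. By Lemma \ref{simple} and Theorem \ref{embed},
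$S_d\preci T|_\MM\prec S_k$, so $d\le k$. This proves \eqref{indexeq}. Taking
for $\MM$ the whole space, we get (c). Clearly, (a) also implies (b).

For the converse implications put $u_{kj}=X^*\chi^ke_j$. These vectors are
linearly independent and span a dense set. Also $T^*u_{0j}=0$, and
$T^*u_{kj}=u_{k-1,j}$ for $k\ge1$. Let $\mathcal Q_n$ and $G_n$ be the span
and the Gram determinant of $\{u_{kj}:0\le k<n,\ 1\le j\le N\}$. Put
\[
A=TT^*|_{\mathcal Q_1^\perp},\qquad
\mathcal F_n=\mathcal Q_{n+1}\ominus\mathcal Q_1,\qquad
A_n=P_{\mathcal F_n}A|_{\mathcal F_n}.
\]
By \eqref{polar}, $A$ is unitarily equivalent to the orthogonal sum of $T^*T$
and the zero operator on $\ker T^*\ominus\mathcal Q_1$. The vectors
$P_{\mathcal Q_1^\perp}u_{kj}$ with $1\le k\le n$ form a basis of
$\mathcal F_n$ with Gram determinant $G_{n+1}/G_1$, and $T^*$ maps them to
$u_{k-1,j}$. By \eqref{gram},
\begin{equation}\label{detan}
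\det A_n=\frac{G_1G_n}{G_{n+1}}=\frac{G_1}{g_n},\quad\text{where }
g_n=G(P_{\mathcal Q_n^\perp}u_{n1},\dots,P_{\mathcal Q_n^\perp}u_{nN}).
\end{equation}

Assume (b). Since $g_n\le\|X\|^{2N}$, Lemma \ref{sections}(i) gives
$A-I\in\Tr$, and (a) follows.

Assume (c). Then $\mathcal Q_1=\ker T^*$, so $A\cong T^*T$ is invertible. Let
$Y\in\II(S_N,T)$ be injective. Then $XY$ is multiplication by a matrix $\Phi$
over $H^\infty$ with $\det\Phi\not\equiv0$. Compose $Y$ with multiplication
by a suitable constant multiple of the adjugate of $\Phi$. This gives
$Y_0\in\II(S_N,T)$ with $XY_0h=\chi^r\varphi h$, where $r\ge0$,
$\varphi\in H^\infty$, and $\varphi(0)=1$. For $n\ge r$ and
$a\in\mathbb C^N$, the vector $y=Y_0\chi^{n-r}a$ is orthogonal to
$\mathcal Q_n$, and $(y,X^*\chi^na)=\|a\|^2$. Hence
\[
\|P_{\mathcal Q_n^\perp}X^*\chi^na\|\ge\|a\|/\|Y_0\| ,
\]
so $g_n\ge\|Y_0\|^{-2N}$. Now (a) follows from \eqref{detan} and Lemma
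\ref{sections}(ii).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Suppose that $1\le N\le\infty$, $T\in\mathcal L(\HH)$ is almost expansive or
almost contractive, and $T\sim S_N$. Let $\varepsilon>0$. Then:
\begin{enumerate}[\upshape(i)]
\item $\HH$ is spanned by two subspaces from $\Lat_{N,\varepsilon}T$;
\item $\HH$ is spanned by $\max(N,2)$ subspaces from $\Lat_{1,\varepsilon}T$;
\item if $N<\infty$, then $I-T^*T\in\Tr$ and $\dim(\MM\ominus T\MM)\le N$ for
every $\MM\in\Lat T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X\in\II(T,S_N)$ and $Y\in\II(S_N,T)$ be quasiaffinities. By Lemma
\ref{smooth1}, $\KK$ contains all the vectors $T^nYe_j$, so it is dense in
$\HH$. Therefore $XJ\in\II(R,S_N)$ has dense range. By Lemma \ref{transfer},
$\II(S_N,T)$ contains $\delta$-isometric transformations for all $\delta>0$.
Lemma \ref{spanning}(i) gives (i).

Put $\HH_1=\clos Y_1H^2$ and $T_1=T|_{\HH_1}$. The restriction of $S_N$ to
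the nonzero cyclic subspace $\clos X\HH_1$ is unitarily equivalent to $S$.
Hence $T_1\sim S$. By Lemma \ref{simple}, the preceding paragraph applies to
$T_1$, so the hypothesis of Lemma \ref{spanning}(ii) is satisfied. This gives
(ii).

Finally, $\dim\ker T^*=N$ by \eqref{standard}. If $N<\infty$, then (b) or (c)
of Theorem \ref{index} holds, and (iii) follows.
\end{proof}

\section{Expansive operators}

For expansive operators with $\Rinf(T)=\{0\}$, the sufficient conditions
above are also necessary. In the last assertion of the next theorem, the
``only if'' part is contained in \cite[Theorem 4.14]{g23}.

\begin{theorem}\label{converse}
Suppose that $T\in\mathcal L(\HH)$ is expansive, $\Rinf(T)=\{0\}$, and
$1\le N=\dim\ker T^*\le\infty$. Then the following are equivalent:
\begin{enumerate}[\upshape(a)]
\item $T\sim S_N$;
\item $\HH$ is spanned by shift-type invariant subspaces;
\item the vectors $x$ with $\sup_n\|T^nx\|<\infty$ are dense in $\HH$.
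\end{enumerate}
If $N<\infty$, then $\Delta_T\in\Tr$ if and only if $S_N\preci T$.
\end{theorem}

\begin{proof}
As at the end of the proof of Theorem \ref{toshift}, the transformation $X$
of Lemma \ref{model} has kernel $\Rinf(T)$. Thus $T\prec S_N$, and the last
assertion follows from Theorem \ref{index}.

Theorem \ref{main} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is
clear. Assume (c). Since $\Delta_T\ge0$, we have
$\lim_n\|T^nx\|^2=\|x\|^2+q(x)$. So the set in (c) is $\KK$, and
$\lim_n\|T^nx\|$ is an equivalent Hilbert space norm on $\KK$. In this norm
$R$ is an isometry, and $\Rinf(R)\subset\Rinf(T)=\{0\}$. Hence $R\approx S_M$
for some $M$. As $J$ is a quasiaffinity, $S_M\prec T\prec S_N$. By
\eqref{standard}, $M=N$.
\end{proof}

If $T$ is expansive, $\dim\ker T^*=N<\infty$, and $S_N\precd T$, then
$T\sim S_N$ by \cite[Theorem 4.10]{g23}. This implication does not extend to
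almost expansive operators, so the condition on $\Rinf(T)$ in Theorem
\ref{trace} is needed.

\begin{example}
Take $g\in H^2\setminus(I-S^*)H^2$. Define $T$ on $H^2\oplus\mathbb C$ and
$Y\colon H^2\to H^2\oplus\mathbb C$ by
\[
T(f\oplus c)=\chi f\oplus(c-(f,g)),\qquad Yh=(1-\chi)h\oplus(h,g).
\]
Then $T$ is injective, $\dim\ker T^*=1$, $\Delta_T$ has rank at most $2$, and
$YS=TY$. Since $Y^*(f\oplus c)=(I-S^*)f+cg$, the choice of $g$ shows that $Y$
has dense range. But $0\oplus1$ is a fixed vector of $T$, so $T\not\sim S$.

By the result just quoted, $T$ is not similar to an expansive operator. Nor
is $T$ power bounded: otherwise the sums $\sum_{k<n}S^{*k}g$ would be
bounded, and a weak limit point $f$ of them would satisfy $(I-S^*)f=g$.
Nevertheless, by Theorem \ref{onesided}, the space is spanned by two
shift-type subspaces.
\end{example}

\section{The trace class cannot be replaced by a larger ideal}

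A power bounded operator with isometric asymptote $S$ and without shift-type
subspaces is mentioned in \cite[Introduction]{g23}. Invariant subspaces of
large index in weighted sequence spaces were constructed by means of lacunary
series by Abakumov and Borichev \cite{ab}. We also use lacunary blocks. To
retain quasisimilarity to $S$, we concentrate the blocks on small subsets of
$\mathbb T$.

For a trigonometric polynomial $f$ put $\|f\|_A=\sum_n|\widehat f(n)|$. The
Fej\'er kernels are nonnegative, have mean $1$, and tend to $0$ a.e. Since
$\log(1+t)\le t^{1/2}$, for fixed $a>0$ the functions $\log(1+aF)$, with $F$
running through the Fej\'er kernels, are bounded in $L^2$. Hence their
integrals tend to $0$. Starting from $a_1=1$, we can therefore choose Fej\'er
kernels $F_k$ of degrees $d_k\ge1$ and numbers $a_k$ such that
\begin{equation}\label{fejer}
\int_{\mathbb T}\log(1+4^ka_kF_k)\,dm\le2^{-k},\qquad
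a_{k+1}=a_k(1+2^k\|F_k\|_A)\qquad(k\ge1).
\end{equation}
Put $\delta_k=(2^ka_{k+1})^{-2}$. This sequence decreases to $0$.

\begin{lemma}\label{weight}
Let $1/2\ge s_1\ge s_2\ge\dots>0$, $s_n\to0$, and $\sum_ns_n=\infty$. Then
there are positive integers $b_k$ $(k\ge1)$ and $M_k$ $(k\ge0)$, and numbers
$0<w_n\le1$ $(n\ge0)$, with the following properties:
\begin{enumerate}[\upshape(i)]
\item $M_k\ge4(2d_k+1)M_{k-1}$ and $b_k\le b_{2k}\le M_{k-1}$ for $k\ge1$;
\item for $k\ge1$, $w_{M_k}=1$, and $w_n\le\delta_k$ whenever
$b_k\le|n-M_k|\le M_k/4$;
\item the numbers $\rho_n=w_{n+1}/w_n-1$ tend to $0$, and the $n$th singular
value of $\operatorname{diag}(\rho_0,\rho_1,\dots)$ is at most $s_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first define a sequence $\{v_n\}$ and indices
$0=b_0<t_1<b_1<t_2<\dots$. Put $v_0=\delta_1$. For $n>b_{k-1}$ put
$v_n=\min(1,(1+s_n)v_{n-1})$, up to the first index $t_k$ with $v_{t_k}=1$.
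Then put $v_n=(1-s_n)v_{n-1}$, up to the first index $b_k$ with
$v_{b_k}\le\delta_{k+1}$. Both stages terminate because $\sum_ns_n=\infty$.

Choose $M_k$ satisfying (i). Note that $M_k\ge12M_{k-1}$. Set
\[
w_{M_k-t_k+n}=v_n\qquad(b_{k-1}\le n\le b_k,\ k\ge1).
\]
The indices of the $k$th block are at distance less than $b_k$ from $M_k$. So
this block lies in $[3M_k/4,5M_k/4]$, and these intervals are disjoint. Put
$w_n=v_0$ before the first block, and $w_n=v_{b_k}$ between the blocks $k$
and $k+1$. Then (ii) holds. The sequence $\{\rho_n\}$ is obtained from
$\{v_n/v_{n-1}-1\}_{n\ge1}$ by inserting zeros, and
$|v_n/v_{n-1}-1|\le s_n$. This gives (iii).
\end{proof}

\begin{theorem}\label{sharp}
Let $\{s_n\}_{n\ge1}$ be a nonincreasing sequence with $s_n\to0$ and
$\sum_ns_n=\infty$. Then there is a left-invertible operator $T\sim S$ such
that
\begin{enumerate}[\upshape(i)]
\item $\Delta_T$ is compact, and its $n$th singular value is at most $s_n$;
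\item $T$ has no shift-type invariant subspace;
\item $\dim(\MM\ominus T\MM)=\infty$ for some $\MM\in\Lat T$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $s_1\le1/2$. Take $b_k$, $M_k$ and $w_n$ from Lemma
\ref{weight}. By \eqref{fejer}, there is an outer function $\psi\in H^\infty$
with
\[
|\psi|=\frac{|1-\chi|}2\prod_{k=1}^\infty
\bigl(1+4^ka_kF_k(\chi^{2M_{k-1}})\bigr)^{-1}\quad\text{a.e.\ on }\mathbb T .
\]
The functions $f$ analytic in $\mathbb D$ for which
\[
\|f\|_\HH^2=\|\psi f\|_{H^2}^2+\sum_{n\ge0}w_n|\widehat f(n)|^2<\infty
\]
form a Hilbert space, since convergence in this norm implies locally uniform
convergence. Let $\HH$ be the closure of the polynomials in this space, and
let $Tf=\chi f$. Then
\[
\|Tf\|_\HH^2-\|f\|_\HH^2=\sum_{n\ge0}\rho_nw_n|\widehat f(n)|^2 .
\]
Thus $T$ is bounded and $\Delta_T=Q^*\operatorname{diag}(\rho_n)Q$, where
$Qf=\{w_n^{1/2}\widehat f(n)\}_n$ is a contraction into $\ell^2$. This proves
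(i). In particular $\|\Delta_T\|\le1/2$, so $T$ is left-invertible. The
inclusion $H^2\to\HH$ and the map $f\mapsto\psi f$ from $\HH$ to $H^2$ are
intertwining quasiaffinities. Hence $T\sim S$.

\smallskip
\emph{Proof of} (ii). Suppose that $Z\in\II(S,T)$ and
$c\|h\|\le\|Zh\|_\HH\le C\|h\|$ for all $h$, where $c>0$. Put $f=Z\mathbf 1$.
For a polynomial $p$,
\[
\|Z\chi^np\|_\HH^2=\|\psi pf\|_{H^2}^2
+\sum_{j\ge0}w_{n+j}|\widehat{pf}(j)|^2 .
\]
Recall that $w_{n+1}/w_n\to1$. Along $n=M_k$ we have $w_{n+j}\to1$ for each
$j$, so Fatou's lemma gives $\|pf\|_{H^2}\le C\|p\|_{H^2}$. Along $n=M_k+b_k$
we have $w_{n+j}\to0$ for each $j$, so the sum tends to $0$ by dominated
convergence. Consequently, for all polynomials $p$,
\[
c\|p\|_{H^2}\le\|\psi pf\|_{H^2}\le\|(1-\chi)pf\|_{H^2}
\le C\|(1-\chi)p\|_{H^2}.
\]
This is false for $p=1+\chi+\dots+\chi^n$ with $n$ large.

\smallskip
\emph{Proof of} (iii). Denote by $i(k)$ the largest odd divisor of $k$. For
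odd $i$ put
\[
\ell_i(f)=\sum_{k:\,i(k)=i}2^{-k}\widehat f(M_k).
\]
These functionals are bounded on $\HH$, because $w_{M_k}=1$. For each odd $j$
we will find $g_j\in\HH$ such that, for all odd $i$,
\begin{equation}\label{goal}
\ell_i(T^ng_j)=0\quad(n\ge1),\qquad
\ell_i(g_j)=\begin{cases}2^{-j},&i=j,\\0,&i\ne j.\end{cases}
\end{equation}
Then $\MM=\bigvee_j\bigvee_{n\ge0}T^ng_j$ satisfies (iii), since the $\ell_i$
vanish on $T\MM$ and are linearly independent on $\MM$.

Fix an odd $j$. Put $p_j=\chi^{M_j}$, and for $k>j$ put $p_k=p_{k-1}+q_k$,
where
\begin{equation}\label{qk}
q_k=-2^k\chi^{M_k}F_k(\chi^{2M_{k-1}})
\sum_{\nu=1}^{M_{k-1}}\ell_{i(k)}(\chi^\nu p_{k-1})\chi^{-\nu}.
\end{equation}
The exponents occurring in $q_k$ have the form
\begin{equation}\label{exponents}
M_k+2lM_{k-1}-\nu,\qquad |l|\le d_k,\quad 1\le\nu\le M_{k-1}.
\end{equation}
They lie in $[3M_k/4,5M_k/4]$, so $q_k$ is an analytic polynomial.

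Let $0\le n\le M_{k-1}$. The exponents of $\chi^nq_k$ lie strictly between
$M_{k-1}$ and $M_{k+1}$, and the exponent $M_k$ arises only from $l=0$,
$\nu=n$. Since $\widehat F_k(0)=1$, for these $n$ we get
\begin{equation}\label{correct}
\ell_i(\chi^np_k)=
\begin{cases}
0,&\text{if }i=i(k)\text{ and }n\ge1,\\
\ell_i(\chi^np_{k-1}),&\text{otherwise.}
\end{cases}
\end{equation}
In particular, $\ell_i(p_k)=\ell_i(p_j)$ for all $k\ge j$. Moreover, for every
$r\ge1$,
\begin{equation}\label{vanish}
\ell_{i(r)}(\chi^np_k)=0\qquad(1\le n\le M_{r-1},\ k\ge\max(r,j)).
\end{equation}
Indeed, for $r\le j=k$ this holds because $M_j<M_j+n<M_{j+1}$. For $k=r>j$ it
is contained in \eqref{correct}. By \eqref{correct} again, it persists as $k$
increases. So, if $p_k$ converges in $\HH$, its limit $g_j$ satisfies
\eqref{goal}.

It remains to estimate $\|q_k\|_\HH$. If $\|p_{k-1}\|_A\le a_k$, then
$\sum_\nu|\ell_{i(k)}(\chi^\nu p_{k-1})|\le a_k$, and hence
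\[
\|q_k\|_A\le2^ka_k\|F_k\|_A=a_{k+1}-a_k,\qquad
|q_k|\le2^ka_kF_k(\chi^{2M_{k-1}})\ \text{ on }\mathbb T .
\]
As $\|p_j\|_A=1$, these bounds hold for all $k>j$ by induction. The second
bound gives $\|\psi q_k\|_{H^2}\le2^{-k}$.

If $k$ is odd, then $q_k=0$. Indeed, $\ell_k$ involves only coefficients with
indices at least $M_k$, while $\deg(\chi^\nu p_{k-1})\le9M_{k-1}/4<M_k$. If
$k=2r$, then $i(k)=i(r)$, and by \eqref{vanish} the terms of \eqref{qk} with
$\nu\le M_{r-1}$ vanish. By \eqref{exponents}, every exponent $n$ of $q_k$
then satisfies
\[
b_k\le M_{r-1}\le|n-M_k|\le M_k/4 .
\]
Lemma \ref{weight}(ii) gives
$\sum_nw_n|\widehat q_k(n)|^2\le\delta_ka_{k+1}^2=4^{-k}$. Thus
$\|q_k\|_\HH\le2^{1/2-k}$ for all $k>j$, and $p_k$ converges.
\end{proof}

By Theorem \ref{main}, neither $\Delta_T^+$ nor $\Delta_T^-$ is of trace
class for this operator. A two-sided ideal not contained in $\Tr$ contains a
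compact operator with nonsummable singular values $s_n$, and hence it
contains the corresponding $\Delta_T$. So $\Tr$ is the largest ideal that can
be used in the hypothesis of Theorem \ref{main}. For example, $s_n=1/n$ gives
a counterexample whose defect lies in every Schatten class $\mathfrak S_p$
with $p>1$.

\end{document}
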